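\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On the Divisibility of Free Multiplicative Convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arizmendi, Hasebe and Sakuma proved that free multiplicative convolution preserves the free regular measures, the laws of free subordinators. We show that it also creates free infinite divisibility.

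We find the optimal lower bound for the divisibility indicator of a product in terms of the atoms of its factors. For instance, $\mu\boxtimes\nu$ is freely infinitely divisible as soon as both measures have mass at least $8/9$ at the origin, and $8/9$ is best possible.

For a measure on $[0,\infty)$ whose support contains $0$, we give an elementary necessary and sufficient condition for its large $\boxtimes$-powers to be free regular. For every measure on $[0,\infty)$ we compute the limit of the regular divisibility indicator of these powers.

Finally, we disprove the conjecture of the same authors on $\mu\boxtimes\mu$, and we show that it becomes true when the square is replaced by arbitrarily large powers.
\end{abstract}

\section{Introduction}

The marginal laws of subordinators are the infinitely divisible distributions on $[0,\infty)$. In free probability their role is played by the \emph{free regular} measures of P\'erez-Abreu and Sakuma \cite{PS}. These are the $\boxplus$-infinitely divisible measures $\mu$ such that $\mu^{\boxplus t}$ is carried by $[0,\infty)$ for every $t>0$.

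Building on the homomorphisms of Belinschi and Nica \cite{BN}, Arizmendi, Hasebe and Sakuma proved the following closure theorem \cite[Theorem 1]{AHS}. If $\mu,\nu$ are free regular, then so are $\mu\boxtimes\nu$, $\mu^{\boxtimes t}$ for $t\ge1$ and $\mu^{\uplus s}$ for $s\le1$. Moreover, the product of a free regular measure and a $\boxplus$-infinitely divisible one is $\boxplus$-infinitely divisible. Positivity cannot replace regularity here, by an example of Sakuma \cite{Sa}. This led to the conjecture \cite[Section 7]{AHS} that, for a $\boxplus$-infinitely divisible $\mu$ on $[0,\infty)$, the square $\mu\boxtimes\mu$ is $\boxplus$-infinitely divisible only if $\mu$ is free regular.

Later work has treated powers of particular random variables \cite{Has}, quadratic forms \cite{EL}, and products with boolean stable laws \cite{AH16}. The analytic theory of $\boxtimes$ with one factor on the whole line was developed in \cite{AHK}. Closest to our subject is the work of Sakuma and Yoshida \cite{SY}, who found a $\boxplus$-infinitely divisible scaling limit for $(\mu^{\boxtimes n})^{\boxplus n}$. Their result concerns the limit, whereas we ask about the powers themselves.

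Our aim is to make the closure theorem quantitative and to remove its divisibility hypotheses. The point is that $\boxtimes$ increases the divisibility indicator of \cite{BN}, and can therefore turn measures with no divisibility at all into free regular ones. This happens for the large powers of every finitely supported law on $[0,\infty)$ and of the Cantor law, but for no power of the uniform law on $[0,1]$. We also settle the conjecture above.

Section 2 contains the statements and Section 3 the tools. The quantitative closure theorem is proved in Section 4, and large powers are studied in Section 5. Section 6 deals with the conjecture. Section 7 gives examples and describes one borderline case that remains open.

\section{Main results}

We write $\M$ and $\M^+$ for the probability measures on $\R$ and on $[0,\infty)$, and $I^\boxplus$ and $I^\boxplus_{r+}$ for the $\boxplus$-infinitely divisible and the free regular ones. A measure is \emph{nondegenerate} if it is not a point mass. With $\B_s(\mu)=(\mu^{\boxplus(1+s)})^{\uplus 1/(1+s)}$, put
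\[
d(\mu)=\sup\{s\ge0:\mu\in\B_s(\M)\},\qquad d_+(\mu)=\sup\{s\ge0:\mu\in\B_s(\M^+)\}.
\]
The first number is the divisibility indicator of \cite{BN}. The second, defined for $\mu\in\M^+$, is its regular version. For $s>0$ we have
\begin{equation}\label{ind}
d(\mu)\ge s\iff\mu^{\uplus s}\in I^\boxplus,\qquad d_+(\mu)\ge s\iff\mu^{\uplus s}\in I^\boxplus_{r+}.
\end{equation}
For $\mu\ne\delta_0$ let $\ell(\mu)=\mu(\{0\})/(1-\mu(\{0\}))$.

\begin{theorem}\label{A}
Let $r\ge0$, $t_1,\dots,t_n\ge1$ and $\rho_1,\dots,\rho_n\in\M^+\setminus\{\delta_0\}$. Put $\ell_j=\ell(\rho_j)$ and
\[
D(v)=\sum_{j=1}^n\frac{t_j\ell_j}{v(v+\ell_j)},\qquad \Delta=\sup_{v>0}\Big(v-\frac1{D(v)}\Big),
\]
with $\Delta=0$ if all $\ell_j$ vanish. Let $\mu=\B_r(\rho_1)^{\boxtimes t_1}\boxtimes\cdots\boxtimes\B_r(\rho_n)^{\boxtimes t_n}$.
\begin{enumerate}[{\rm(1)}]
\item $d_+(\mu)\ge r+\Delta$.
\item If $t_1=1$ and $\rho_1$ is any measure in $\M\setminus\{\delta_0\}$, then $d(\mu)\ge r+\Delta$.
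\item If $\rho_j=(1-p_j)\delta_0+p_j\delta_{x_j}$ with $x_j>0$ for all $j$, and some $p_j<1$, then $d(\mu)=d_+(\mu)=r+\Delta$.
\end{enumerate}
\end{theorem}

Taking $r=1$ and discarding the gain $\Delta\ge0$ gives back \cite[Theorem 1]{AHS}. For $r=0$ no divisibility is assumed.

\begin{corollary}\label{B}
Let $\mu\in\M^+$ and $\nu\in\M$. The following hold, with optimal constants.
\begin{enumerate}[{\rm(1)}]
\item If $\mu(\{0\})\ge1-p$ with $0<p<1$, then $\mu^{\boxtimes t}\in I^\boxplus_{r+}$ for all $t\ge\frac{1+\sqrt p}{1-\sqrt p}$.
\item If $\mu(\{0\})\ge 8/9$ and $\nu(\{0\})\ge 8/9$, then $\mu\boxtimes\nu\in I^\boxplus$.
\item If $\mu,\nu$ are compound free Poisson laws of rate at most $\lambda$ and $\mu$ has positive jumps, then $(\mu\boxtimes\nu)^{\uplus s}\in I^\boxplus$ for $0\le s\le1+\frac1{8\lambda}$.
\end{enumerate}
\end{corollary}

For large powers an atom is not needed. Let $\gamma(\mu)$ be the variance of $\mu$ divided by its squared mean, with $\gamma(\mu)=\infty$ if the second moment is infinite.

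\begin{theorem}\label{C}
For a nondegenerate $\mu\in\M^+$ with $0\in\supp\mu$, the following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $\mu^{\boxtimes t}$ is free regular for some $t\ge1$, and hence for all large $t$.
\item $\mu^{\boxtimes t}$ is $\boxplus$-infinitely divisible for arbitrarily large $t$.
\item $\displaystyle\limsup_{x\downarrow0}\frac{x}{\mu([0,x])}\int_{(x,\infty)}\frac{\mu(du)}u<\infty$.
\end{enumerate}
If they hold, then $d_+(\mu^{\boxtimes t})/t\to\gamma(\mu)/4$ as $t\to\infty$. Otherwise $d_+(\mu^{\boxtimes t})=0$ for all $t\ge1$.
\end{theorem}

This comes from a result with no assumption on the support. For nondegenerate $\mu\in\M^+$, the map $y\mapsto-\log S_\mu(-1/(1+y))$ is increasing on $(\ell(\mu),\infty)$, where $S_\mu$ is the $S$-transform. Let $h_\mu$ be its inverse, continued to the left for as long as it stays real analytic with positive derivative, and put
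\[
a(\mu)=-\inf h_\mu\in(-\infty,\infty].
\]
We say that $\mu$ satisfies the \emph{strip condition} if $a(\mu)<\infty$ and $h_\mu$ continues holomorphically to a half-strip $\{\re\sigma<\sigma_1,\ |\im\sigma|<\eps\}$, with $\im h_\mu>0$ on its upper half.

\begin{theorem}\label{D}
Let $\mu\in\M^+$ be nondegenerate and let $t\to\infty$.
\begin{enumerate}[{\rm(1)}]
\item If $\mu$ satisfies the strip condition, then $d_+(\mu^{\boxtimes t})/t\to\gamma(\mu)/4$.
\item Otherwise $d_+(\mu^{\boxtimes t})$ is nondecreasing with limit $a(\mu)$.
\end{enumerate}
\end{theorem}

The last theorem concerns the set $\T(\mu)=\{t\ge1:\mu^{\boxtimes t}\in I^\boxplus\}$. For nondegenerate $\mu\in I^\boxplus$, the transform $R_\mu(u)=\phi_\mu(1/u)$, where $\phi_\mu$ is the Voiculescu transform, maps the upper half-plane $\C_+$ into itself. Put
\[
\theta(\mu)=\operatorname*{ess\,sup}_{u<0}\ \arg R_\mu(u+i0)\in[0,\pi].
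\]

\begin{theorem}\label{E}
Let $\mu\in\M^+$ be nondegenerate.
\begin{enumerate}[{\rm(1)}]
\item $\T(\mu)$ is a closed interval, possibly empty. If it is unbounded, then $\mu^{\boxtimes t}$ is free regular for every $t\in\T(\mu)$. If it is bounded, no power of $\mu$ is free regular.
\item If $\mu\in I^\boxplus$, then $t\,\theta(\mu)\le\pi$ for all $t\in\T(\mu)$, and $\theta(\mu)=0$ exactly when $\mu$ is free regular.
\item For every $T\ge1$ there is a measure $\mu_T\in I^\boxplus$, with compact support in $(0,\infty)$, such that
\[
R_{\mu_T}(u)=4\exp\Big(\frac\pi T\tan\frac{\arcsin u}8\Big).
\]
It satisfies $\theta(\mu_T)=\pi/T$ and $\T(\mu_T)=[1,T]$.
\end{enumerate}
\end{theorem}

Thus $\mu_2$ is a counterexample to the conjecture of \cite{AHS}, and no fixed power can replace the square in it. On the other hand, (1) gives a converse to the closure theorem: \emph{$I^\boxplus_{r+}$ is the largest subset of $I^\boxplus\cap\M^+$ that is closed under $\boxtimes$.}

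\section{Preliminaries}

\subsection{Complete Bernstein functions}

Let $\Pi=\C\setminus(-\infty,0]$. Let $\CB$ be the set of holomorphic functions on $\Pi$ that are positive on $(0,\infty)$ and have nonnegative imaginary part on $\C_+$. We use the following facts from \cite[Chapters 6 and 7]{SSV}. The class $\CB$ is closed under finite positive pointwise limits, and its members are concave and nondecreasing on $(0,\infty)$. We have $\varphi\in\CB$ if and only if $x/\varphi(x)\in\CB$, if and only if $1/\varphi$ is a nonzero function of the form
\begin{equation}\label{stie}
\frac1{\varphi(x)}=b+\int_{[0,\infty)}\frac{\omega(du)}{x+u},\qquad b\ge0,\quad\omega\ge0.
\end{equation}
For $\varphi\in\CB$ there is a function $0\le\xi\le1$ such that
\[
\frac{\varphi'(x)}{\varphi(x)}=\int_0^\infty\frac{\xi(u)\,du}{(x+u)^2},\qquad \arg\varphi(x)=\int_0^\infty\frac{\im x}{|x+u|^2}\,\xi(u)\,du.
\]
Consequently $|\varphi(x)|/\varphi(|x|)$ is bounded above and away from zero in each sector $|\arg x|\le\pi-\delta$, and
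\begin{equation}\label{arg}
\frac{|x|\varphi'(|x|)}{\varphi(|x|)}\sin(\arg x)\le\arg\varphi(x)\le\arg x,\qquad x\in\C_+.
\end{equation}

\subsection{Analytic tools for multiplicative convolution}

For $\mu\in\M^+\setminus\{\delta_0\}$ and $x\in\Pi$ set
\[
A_\mu(x)=\int\frac{\mu(du)}{x+u},\qquad g_\mu(x)=\frac1{A_\mu(x)}-x,\qquad f_\mu(x)=\frac{x}{g_\mu(x)}.
\]
Then $f_\mu,g_\mu\in\CB$ and $xA_\mu=f_\mu/(1+f_\mu)$. By \eqref{stie}, $\mu\mapsto f_\mu$ is a bijection onto the unbounded members of $\CB$, and $f_\mu(0+)=\ell(\mu)$. The function
\[
\Gamma_\mu(y)=\frac{f_\mu^{-1}(y)}y=g_\mu(f_\mu^{-1}(y))=\frac1{S_\mu(-1/(1+y))},\qquad y>\ell(\mu),
\]
is positive, nondecreasing and real analytic. Its values for large $y$ determine $\mu$. If $\mu$ is nondegenerate, then $g_\mu$ is not constant and $h_\mu(\log g_\mu(x))=f_\mu(x)$ for $x>0$.

For $c\ge0$ and $\nu\in\M$ define
\[
J_c\nu=\frac c{1+c}\,\delta_0+\frac1{1+c}\,\nu^{\uplus(1+c)}.
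\]
Every $\rho$ with $\ell(\rho)\ge c$ is of the form $J_c\nu$, with $\nu\in\M^+$ if $\rho\in\M^+$. Since $f_{\nu^{\uplus q}}=f_\nu/q$, we have $f_{J_c\nu}=f_\nu+c$. For large $y$,
\begin{equation}\label{rules}
\begin{gathered}
\Gamma_{\mu\boxtimes\nu}(y)=\Gamma_\mu(y)\Gamma_\nu(y),\qquad \Gamma_{\mu^{\boxtimes t}}(y)=\Gamma_\mu(y)^t,\\
\Gamma_{\B_s\mu}(y)=\Gamma_\mu(y+s),\qquad \Gamma_{J_c\nu}(y)=\Big(1-\frac cy\Big)\Gamma_\nu(y-c).
\end{gathered}
\end{equation}
The first three identities restate those for the $S$-transform in \cite{BV,BB05,BN}. If $\nu\in\M$ has compact support and nonzero mean, the same definitions give a function $\Gamma_\nu$ holomorphic at $\infty$. The rules for $\boxtimes$, $\B_s$ and $J_c$ remain valid for such measures, the other factor of $\boxtimes$ being a compactly supported member of $\M^+$. Finally, $\boxtimes:\M\times\M^+\to\M$ and $(\mu,t)\mapsto\mu^{\boxtimes t}$ are weakly continuous \cite[Theorem 1.1 and Corollary 1.2]{AHK}.

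\subsection{The divisibility indicator}

By \cite[Theorems 1 and 2]{BN}, the maps $\B_s$ are injective, preserve $\M^+$, form a semigroup and are homomorphisms for $\boxtimes$. Moreover $\B_1(\M)=I^\boxplus$, and $\B_1(\M^+)=I^\boxplus_{r+}$ by \cite[Theorem 9]{AHS}. Both classes are weakly closed \cite{BV,AHS}. The identity $\B_s(\rho)^{\uplus s}=\B_1(\rho^{\uplus s})$ of \cite[Section 3.1]{AH13} now gives \eqref{ind}. It also shows that the sets $\B_s(\M)$ and $\B_s(\M^+)$ are weakly closed. By injectivity,
\begin{equation}\label{shift}
d(\B_r\rho)=r+d(\rho),\qquad d_+(\B_r\rho)=r+d_+(\rho).
\end{equation}
We also use \cite[Theorem 13]{AHS}: a measure $\mu\in I^\boxplus\cap\M^+$ with $A_\mu(0+)=\infty$, in particular one with an atom at $0$, is free regular.

Let $\St=\{|\im\lambda|<\pi\}$ and $\St_+=\St\cap\C_+$. Given $s>0$, call a function on $\St$, or on a half-strip in $\St$, \emph{admissible} if it is holomorphic, real and larger than $-s$ on the real axis, and has nonnegative imaginary part above it.

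\begin{lemma}\label{crit}
Let $\mu\in\M^+\setminus\{\delta_0\}$. If the inverse of $y\mapsto\log[(y+s)\Gamma_\mu(y)]$, defined for large real arguments, extends to an admissible function $Y$ on $\St$, then $d_+(\mu)\ge s$.
\end{lemma}
\begin{proof}
The function $s+Y(\log x)$ is an unbounded member of $\CB$, so it equals $f_\tau$ for some $\tau\in\M^+$. Then $\Gamma_\tau(y+s)=\Gamma_\mu(y)$ for large $y$, that is, $\mu=\B_s\tau$.
\end{proof}

We construct inverses by controlling boundary values, in the spirit of \cite{BBLS,Has}. Say that a holomorphic function $L$ on an open set $W$ is \emph{proper over} a convex domain $Q$ if the preimage of every compact subset of $Q$ is compact. Two standard facts apply to such a map.
\begin{enumerate}[{\rm(P1)}]
\item If some point of $Q$ has exactly one preimage, counted with multiplicity, then $L:L^{-1}(Q)\to Q$ is biholomorphic.
\item If $L'$ has no zeros, then $L$ maps each component of $L^{-1}(Q)$ biholomorphically onto $Q$.
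\end{enumerate}

\section{Closure properties}

We first treat products of Bernoulli laws, and then show that they are extremal. In the notation of Theorem \ref{A}, let $\beta_j=J_{\ell_j}\delta_1$ and $\kappa_0=\beta_1^{\boxtimes t_1}\boxtimes\cdots\boxtimes\beta_n^{\boxtimes t_n}$, so that
\[
\Gamma_{\kappa_0}(y)=\prod_j(1-\ell_j/y)^{t_j}.
\]

\begin{proposition}\label{bern}
If $0<s<\Delta$, then $d_+(\kappa_0)\ge s$.
\end{proposition}
\begin{proof}
After dropping trivial factors and merging equal ones, we may assume $\ell_1>\dots>\ell_n>0$. On $\C\setminus(-\infty,\ell_1]$ let
\[
L(y)=\log(y+s)+\sum_jt_j\big(\log(y-\ell_j)-\log y\big).
\]
The rational function $L'$ has $n+2$ simple poles and behaves like $1/y$ at infinity, so it has $n+1$ zeros. There is a zero between any two consecutive $\ell_j$, since the residues there are positive. For $v>s$ we have $L'(-v)=D(v)-1/(v-s)$. This is negative for $v$ near $s$ and for large $v$, and it is positive somewhere because $s<\Delta$. We have thus found $n+1$ real zeros, so $L'\ne0$ on $\C_+$.

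As $y\in\C_+$ approaches $-s$, $0$, some $\ell_j$ or $\infty$, we have $|\re L|\to\infty$. The boundary value of $\im L$ is $\pi$ on $(-\infty,-s)$, is $0$ on $(-s,0)$ and on $(\ell_1,\infty)$, and is at least $\pi t_1\ge\pi$ on $(0,\ell_1)$. Hence $L|_{\C_+}$ is proper over $\St_+$.

The map $L:(\ell_1,\infty)\to\R$ is onto and has positive derivative. By (P2), its inverse continues to a holomorphic map $\St_+\to\C_+$. Reflection and Lemma \ref{crit} finish the proof.
\end{proof}

The next lemma provides our upper bounds.

\begin{lemma}\label{obst}
Let $E$ be holomorphic outside a compact subinterval of $(0,\infty)$ and real on the rest of $\R$. Assume that $E(v)/v$ has a positive limit at $\infty$, that $E(0)=0$, and that $E'>0$ on $(-\infty,0]$. If $\varphi\in\CB$ and $\varphi(E(v))=v$ for large $v>0$, then $\varphi(0+)=0$.
\end{lemma}
\begin{proof}
The function $E$ maps the arc $[-\infty,0]$ of the Riemann sphere bijectively onto itself, without critical points. So it has an inverse on a neighbourhood $N$ of this arc, which we choose with $N\cap\C_+$ connected. This inverse agrees with $\varphi$ near $\infty$, hence on $N\cap\C_+$. It vanishes at $0$.
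\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{rules}, \eqref{shift} and the homomorphism property, we may take $r=0$. We may also assume $\ell^*=\max_j\ell_j>0$.

(1) Fix $0<s<\Delta$ and write $\rho_j=J_{\ell_j}\nu_j$. Starting from $\kappa_0$, we replace $\beta_j$ by $\rho_j$ one index at a time and show that the product stays in $\B_s(\M^+)$.

Let $\kappa=\B_s\tau$ be the current product. By \eqref{rules}, $\Gamma_\tau(y+s)$ agrees for large $y$ with a function that is real analytic on $(\ell^*,\infty)$ and tends to $0$ as $y\downarrow\ell^*$. Since $\Gamma_\tau$ is positive on $(\ell(\tau),\infty)$, it follows that
\begin{equation}\label{atom}
\ell(\tau)\ge\ell^*+s.
\end{equation}
So $\tau=J_{\ell_j+s}\tau^\circ$ with $\tau^\circ\in\M^+$, and
\[
\Gamma_\kappa(y)=\frac{y-\ell_j}{y+s}\,\Gamma_{\tau^\circ}(y-\ell_j).
\]
Replacing $\beta_j$ by $\rho_j$ multiplies this function by $\Gamma_{\nu_j}(y-\ell_j)^{t_j}$. The new product is therefore
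\begin{equation}\label{new}
\B_sJ_{\ell_j+s}\big(\tau^\circ\boxtimes\nu_j^{\boxtimes t_j}\big),
\end{equation}
which lies in $\B_s(\M^+)$. Letting $s\uparrow\Delta$ proves (1).

(2) Suppose first that all $\rho_j$ have compact support and nonzero mean, and replace $\beta_1$ last. All the functions $\Gamma$ that occur are holomorphic and nonzero at $\infty$, so all the measures that occur have compact support and nonzero mean. The last step is then still valid, and the measure \eqref{new} lies in $\B_s(\M)$. In general, approximate each $\rho_j$ by such measures with the same mass at $0$, and use that $\B_s(\M)$ is closed.

(3) Up to a dilation, $\mu=\kappa_0$. Suppose $\kappa_0=\B_s\tau$ with $\tau\in\M^+$ and $s>\Delta$. For large $v$,
\[
f_\tau^{-1}(v)=E(v):=v\prod_j\Big(1-\frac{\ell_j}{v-s}\Big)^{t_j}.
\]
We have $E'(0)>0$. For $v<0$ we have $E(v)<0$ and $E'(v)/E(v)=1/v+D(s-v)$, which is negative because $s>\Delta$. Lemma \ref{obst} gives $\ell(\tau)=0$, contradicting \eqref{atom}. Thus $d_+(\kappa_0)=\Delta$. The boolean powers of $\kappa_0$ have an atom at $0$, so those that lie in $I^\boxplus$ are free regular. Hence $d(\kappa_0)=d_+(\kappa_0)$.
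\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
The number $\Delta$ is nondecreasing in each $\ell_j$. If all $\ell_j$ equal $\ell$ and $t=\sum t_j$, then
\begin{equation}\label{equal}
\Delta=\frac{(t-1)^2}{4t}\,\ell.
\end{equation}
For (1) take $r=0$ and $\ell=(1-p)/p$. For (2) take $r=0$, $\ell=8$ and $t=2$.

For (3), let $\B_1\rho$ be compound free Poisson with rate $\lambda$ and jump law $\chi$, where $\chi(\{0\})=0$. The reciprocal Cauchy transform of $\rho$ is $z-\lambda\int\frac{zu}{z-u}\chi(du)$. Hence $\ell(\rho)=1/\lambda$, and $\rho$ is a Bernoulli law when $\chi=\delta_1$. Now take $r=1$ and $t=2$. In all three cases optimality follows from Theorem \ref{A}(3).
\end{proof}

\section{Large multiplicative powers}

In this section $\mu\in\M^+$ is nondegenerate, and we drop it from the notation. Put $\eta(x)=xg'(x)/g(x)$, which is positive for $x>0$.

Under the strip condition, $\log(h+a)$ is holomorphic on a half-strip and has bounded imaginary part. By the Schwarz lemma, on a smaller half-strip,
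\begin{equation}\label{bdd}
h'/(h+a)\ \text{ is bounded, and hence so is }h.
\end{equation}

\subsection{The strip condition}

\begin{proposition}\label{strip}
Suppose $0\in\supp\mu$. Then $a=-\ell$, and the following are equivalent: condition {\rm(iii)} of Theorem \ref{C}; $\liminf_{x\downarrow0}\eta(x)>0$; the strip condition. They hold if $\mu(\{0\})>0$.
\end{proposition}
\begin{proof}
Suppose $g(0+)>0$ and $h$ continues past $\log g(0+)$ with positive derivative. Then $x=e^\sigma h(\sigma)$ can be inverted near $x=0$. So $g$ and $A=1/(x+g)$ are analytic and real near $0$, which contradicts $0\in\supp\mu$. Thus $h$ has no continuation to the left, and $a=-\ell$.

\emph{Equivalence of the first two conditions.} If $\mu$ has an atom at $0$, then (iii) is obvious. Also $\eta=1-xf'/f\to1$, because $xf'(x)\le f(x)-f(0+)$.

If there is no atom, then $f(0+)=0$. Since $x|A'|/A=(f+\eta)/(1+f)$, the second condition says that $x|A'(x)|\ge\eps A(x)$ for some $\eps\in(0,1)$ and all small $x$. Write $m(x)=\mu([0,x])$. Under (iii) we have $A(x)\le Cm(x)/x$ for small $x$, while always $x|A'(x)|\ge m(x)/(4x)$. Conversely, let $k=2/\eps$. Splitting the integral at $kx$ gives
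\[
\eps A(x)\le x|A'(x)|\le\frac{m(kx)}x+\frac{A(x)}{1+k}.
\]
Hence $\int_{(kx,\infty)}u^{-1}\mu(du)\le2A(x)\le4m(kx)/(\eps x)$, which is (iii).

\emph{Equivalence of the last two conditions.} Suppose $\eta\ge b>0$ on $(0,2]$. Then $g(0+)=0$. Consider $\log g$ on the half-disc $\{\re x>0,\ |x|<2\}$, and let
\[
Q=\{\re\sigma<\log g(1),\ |\im\sigma|<\eps\}.
\]
By \eqref{arg}, a nonzero point of the closed half-disc with $|\arg g(x)|<\eps$ satisfies $\sin|\arg x|<\eps/b$. For small $\eps$, such a point is not on the imaginary axis, and it has $|g(x)|>g(1)$ if $|x|=2$. Also $g(x)\to0$ as $x\to0$ in the half-disc. So $\log g$ is proper over $Q$. Each real point of $Q$ has exactly one preimage, which is simple. By (P1), $f\circ(\log g)^{-1}$ extends $h$ to $Q$ as required.

Conversely, $h'/h=(1-\eta(x))/\eta(x)$ at $\sigma=\log g(x)$. As $a\le0$, \eqref{bdd} bounds this quantity for small $x$.
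\end{proof}

\subsection{Construction of the inverse}

For $s>0$ and $t\ge2$ let
\[
L(x)=\log(f(x)+s)+t\log g(x),\qquad x\in\Pi.
\]
Then $L'>0$ on $(0,\infty)$, and $\im L(x)$ has the sign of $\im x$. By Lemma \ref{crit}, we have $d_+(\mu^{\boxtimes t})\ge s$ if $f\circ L^{-1}$ extends from $(L(2),\infty)$ to an admissible function on $\St$. We build this extension on two overlapping half-strips.

\begin{lemma}\label{right}
Let $0<c<\gamma$. There is $t_0$ such that, for $t\ge t_0$ and $0<s\le(t-2)c/4$, the function $f\circ L^{-1}$ has an admissible extension to $Q=\{\lambda\in\St:\re\lambda>L(2)\}$.
\end{lemma}
\begin{proof}
Let $m_1$ be the mean of $\mu$ and write $1/g=f/x$ in the form \eqref{stie}. If $m_1<\infty$, then
\begin{equation}\label{var}
m_1-g(x)=\frac1{A(x)}\int\frac{(u-m_1)^2}{(x+u)(x+m_1)}\,\mu(du).
\end{equation}
So $b=1/m_1$ and $\omega$ has total mass $\gamma$. If $m_1=\infty$, then $b=0$ and the mass is $f(\infty)=\infty=\gamma$. Choose $K>1$ with $\int K^2(K+u)^{-2}\omega(du)\ge c$. For $x\in\C_+$ with $|x|\ge K$,
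\[
\im\frac{f(x)-c}x=-\im x\left(\int\frac{\omega(du)}{|x+u|^2}-\frac c{|x|^2}\right)\le0.
\]
Thus $\arg(f(x)-c)\le\arg x$, that is,
\begin{equation}\label{far}
\arg g(x)\ge\arg\big(1-c/f(x)\big),\qquad |x|\ge K.
\end{equation}

Let $x\in\C_+$ satisfy $|f(x)+s|\ge s$. Put $y=f(x)$, $\delta=\pi-\arg x$ and $\alpha=\pi-\arg y=\delta+\arg g(x)$. In the triangle with vertices $0,-s,y$, the angle at $y$ is at most the angle $\alpha$ at $0$. Hence $\arg(y+s)\ge\pi-2\alpha$, and
\begin{equation}\label{key}
\im L(x)\ge\pi-2\alpha+t\arg g(x)=\pi-2\delta+(t-2)\arg g(x).
\end{equation}
We draw two consequences.

(a) \emph{If $|y+s|=s$ and $|x|\ge K$, then $\im L(x)\ge\pi$.} Indeed, in this case $\alpha<\pi/2$ and $-c/y=\frac c{2s}(1+i\tan\alpha)$. By \eqref{far} and the concavity of $\arctan$,
\[
\arg g(x)\ge\arctan\Big(\frac c{2s+c}\tan\alpha\Big)\ge\frac{c\alpha}{2s+c}\ge\frac{2\alpha}t.
\]

Choose $\eps\in(0,\pi/2)$ such that $|f(x)|<f(2)$ and $|g(x)|<g(2)$ whenever $|x|=1$ and $|\arg x|\le\eps$. Define $t_0$ by $(t_0-2)\sin\eps\cdot\min_{[1,K]}\eta=2\pi$, and let $t\ge t_0$.

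(b) \emph{If $1\le|x|\le K$ and $\im L(x)<\pi$, then $\arg x<\eps$.} Otherwise $\sin\delta\ge(\delta/\pi)\sin\eps$, and \eqref{arg} gives $(t-2)\arg g(x)\ge2\delta$, contradicting \eqref{key}.

We claim that $L$, restricted to
\[
W=\{x\in\Pi:|x|>1,\ |f(x)+s|>s\},
\]
is proper over $Q$. Let $x_k\in W$ and $L(x_k)\to\lambda\in Q$. By symmetry assume $\im x_k\ge0$. By \eqref{key}, the $x_k$ stay in a sector $\arg x\le\pi-\delta_0$ with $\delta_0>0$. In such a sector $\re L\to\infty$ as $x\to\infty$. So a subsequence converges to some $x\in\Pi$ with $L(x)=\lambda$.

If $|x|=1$, then (b) gives $\re\lambda<L(2)$, which is false. Suppose $|f(x)+s|=s$. Then $\re f(x)<0$, so $\arg x\ge\arg f(x)>\pi/2$. This contradicts (b) if $|x|\le K$, and (a) if $|x|\ge K$. Hence $x\in W$, which proves the claim.

Each real point of $Q$ has exactly one preimage, which is simple. By (P1), $L$ has an inverse on $Q$, and $f\circ L^{-1}$ is admissible.
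\end{proof}

\begin{lemma}\label{left}
Assume either {\rm(a)} $0<s<a$, or {\rm(b)} the strip condition holds and $s>\max(a,0)$. For large $t$, the function $f\circ L^{-1}$ extends from $(L(2),L(3))$ to an admissible function on $Q'=\{\lambda\in\St:\re\lambda<L(3)\}$. In case {\rm(b)} the threshold for $t$ does not depend on $s$.
\end{lemma}
\begin{proof}
In case (a) choose $\sigma_0$ with $h(\sigma_0)<-s$. In case (b) put $\sigma_0=-\infty$. Let
\[
P=\{\sigma_0<\re\sigma<\log g(4),\ |\im\sigma|<\eps\}.
\]
Since $h'>0$ on the real axis, and by \eqref{bdd} in case (b), we can fix $\eps$ so small that the following hold. The function $h$ is holomorphic near $\overline P$ and bounded on $\overline P$; $\im h$ has the sign of $\im\sigma$ there; and $\re h>f(3)$ on the right side of $P$. In case (a) we also arrange that $|\arg(h+s)|\ge\pi-C|\im\sigma|$ on the left side, for some constant $C$.

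Remove from $P$ the real points where $h\le-s$, and put
\[
M(\sigma)=\log(h(\sigma)+s)+t\sigma,
\]
so that $M(\log g(x))=L(x)$ for real $x\in(2,3)$. Take $t\ge\pi/\eps$, and also $t\ge C$ in case (a). Then $|\im M|\ge\pi$ on the horizontal sides, and $\re M>L(3)$ on the right side. In case (a), $|\im M|\ge\pi$ on the left side, and at the removed segment either $|\im M|\to\pi$ or $\re M\to-\infty$. In case (b), $\re M\to-\infty$ as $\re\sigma\to-\infty$.

So $M$ is proper over $Q'$. Since $\im M$ has the sign of $\im\sigma$, each real point of $Q'$ has exactly one preimage, which is simple. By (P1), $h\circ M^{-1}$ is the required extension.
\end{proof}

When both lemmas apply, the two extensions agree on $(L(2),L(3))$ and hence on $Q\cap Q'$. Therefore $d_+(\mu^{\boxtimes t})\ge s$.

\subsection{The limit of the indicator}

\begin{proof}[Proof of Theorem \ref{D}]
The function $t\mapsto d_+(\mu^{\boxtimes t})$ is nondecreasing by Theorem \ref{A}.

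(2) If $0<s<a$, then Lemmas \ref{right} and \ref{left}(a) give $d_+(\mu^{\boxtimes t})\ge s$ for large $t$. Conversely, suppose $\mu^{\boxtimes t}=\B_s\rho$ with $\rho\in\M^+$, $s\ge0$ and $s>a$. By \eqref{rules},
\[
h_\mu(\sigma)=h_\rho(t\sigma)-s.
\]
Hence $-\ell(\rho)\le a(\rho)=a-s<0$, and $\rho$ has an atom at $0$. By Proposition \ref{strip}, $\rho$ satisfies the strip condition. Then so does $\mu$, contrary to our assumption.

(1) Let $0<c<\gamma$. Lemmas \ref{right} and \ref{left}(b) give $d_+(\mu^{\boxtimes t})\ge(t-2)c/4$ for large $t$.

For the upper bound assume $\gamma<\infty$, and dilate $\mu$ to have mean $1$. We use the scaling of Sakuma and Yoshida \cite{SY}. By \eqref{var}, $\Gamma(y)=1-\gamma/y+o(1/y)$. Suppose that $k>\gamma/4$ and that $\mu^{\boxtimes t}=\B_{kt}\tau_t$ with $\tau_t\in\M^+$, along a sequence $t\to\infty$. The functions $\varphi_t(x)=f_{\tau_t}(tx)/t$ belong to $\CB$. By \eqref{rules} and analytic continuation,
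\[
\varphi_t\big(v\,\Gamma(t(v-k))^t\big)=v,\qquad v>k+\ell/t.
\]
For each $v>k$, the argument of $\varphi_t$ converges to $E(v)=ve^{-\gamma/(v-k)}$. The map $E:(k,\infty)\to(0,\infty)$ is an increasing bijection, so by monotonicity $\varphi_t$ converges pointwise to its inverse $\varphi$. Thus $\varphi\in\CB$ and $\varphi(0+)=k$. However, for $v\le0$,
\[
e^{\gamma/(v-k)}E'(v)=1+\frac{\gamma v}{(v-k)^2}\ge1-\frac\gamma{4k}>0.
\]
This contradicts Lemma \ref{obst}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If (iii) holds, apply Proposition \ref{strip} and Theorem \ref{D}(1). If it fails, then $\mu$ has no atom at $0$, the strip condition fails and $a=0$. So $d_+(\mu^{\boxtimes t})=0$ for all $t$ by Theorem \ref{D}(2). The equivalence of (i) and (ii) is part of Theorem \ref{E}(1), whose proof below does not use this section.
\end{proof}

\section{Powers in $I^\boxplus$ which are not free regular}

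For nondegenerate $\mu\in\M^+$, the transform $R_\mu$ is real analytic and positive on an interval $(-\eps,0)$, where it is given by $R_\mu(-A_\mu(x))=g_\mu(x)$. By \cite[Theorem 5.10]{BV}, $\mu\in I^\boxplus$ if and only if $R_\mu$ continues to a holomorphic self-map of $\C_+$. Since $A_\mu(x)=1/((1+y)\Gamma_\mu(y))$ at $y=f_\mu(x)$, \eqref{rules} gives
\begin{equation}\label{Rt}
R_{\mu^{\boxtimes t}}\big(uR_\mu(u)^{1-t}\big)=R_\mu(u)^t\qquad\text{for small }u<0.
\end{equation}

\begin{proposition}\label{angle}
Let $t>1$ and $\mu,\mu^{\boxtimes t}\in I^\boxplus$. On the sector $V=\{\pi-\pi/t<\arg u<\pi\}$ we have $\arg R_\mu<\pi/t$, and \eqref{Rt} holds there.
\end{proposition}
\begin{proof}
If $u\in V$ and $\arg R_\mu(u)\le\pi/t$, then $uR_\mu(u)^{1-t}\in\C_+$. Let $N$ be the component of $\{u\in V:\arg R_\mu(u)<\pi/t\}$ that contains a small half-disc around a point $u_0<0$ close to $0$. Then \eqref{Rt} holds on $N$, and by continuity on $V\cap\partial N$. At a point of $V\cap\partial N$, its right side would be a negative number, while its left side lies in $\C_+$. Hence $N=V$.
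\end{proof}

\begin{proposition}\label{conv}
If $\mu,\mu^{\boxtimes t}\in I^\boxplus$ and $1<r<\min(t,2)$, then $\mu^{\boxtimes r}\in I^\boxplus$.
\end{proposition}
\begin{proof}
We use a fixed point argument in the style of Belinschi and Bercovici \cite{BB07}. Consider non-surjective holomorphic self-maps of $\St_+$ that depend holomorphically on a parameter $\lambda$ in a domain. If they have a fixed point for all $\lambda$ in a nonempty open set, then they have a unique fixed point for every $\lambda$, and it is holomorphic in $\lambda$. To see this, transfer the maps to the unit disc. The iterates of $0$ converge for $\lambda$ in the open set by the Schwarz lemma, and for every $\lambda$ by Vitali's theorem. The limit takes values in the open disc by the maximum principle.

On $\St_+$ put
\[
p(\xi)=\log R_\mu(e^\xi),\qquad q(\zeta)=\tfrac1t\log R_{\mu^{\boxtimes t}}(e^\zeta).
\]
Then $0<\im p<\pi$ and $0<\im q<\pi/t$. By Proposition \ref{angle}, on $V'=\{\pi-\pi/t<\im\xi<\pi\}$ we have $\im p<\pi/t$ and $p(\xi)=q(\xi-(t-1)p(\xi))$. On $\St_+\setminus V'$ we have $\im(\xi+p(\xi))\le\pi$, by the maximum principle for bounded harmonic functions. These bounds show that
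\begin{align*}
\zeta&\mapsto\lambda-(t-r)q(\zeta), &&\lambda\in U_1=\{\pi(t-r)/t<\im\lambda<\pi\},\\
\xi&\mapsto\tfrac1r\lambda+\tfrac{r-1}r\big(\xi+p(\xi)\big), &&\lambda\in U_2=\{0<\im\lambda<\pi(t-r+1)/t\},
\end{align*}
are non-surjective self-maps of $\St_+$.

For $\xi\in V'$, the point $\lambda=\xi-(r-1)p(\xi)$ lies in $U_1$, and $\xi-(t-1)p(\xi)$ is fixed by the first map. If moreover $\im\xi<\pi(t-r+1)/t$, which is possible as $r<2$, then $\lambda\in U_2$ and $\xi$ is fixed by the second map. We therefore obtain holomorphic fixed points $\zeta(\lambda)$ on $U_1$ and $\xi(\lambda)$ on $U_2$. The functions $q(\zeta(\lambda))$ and $p(\xi(\lambda))$ agree on an open subset of the strip $U_1\cap U_2$, so they define a single function $\sigma$ on $\St_+$.

We claim that $0<\im\sigma<\pi/r$. This is clear on $U_1$, and whenever $\xi(\lambda)\in V'$. Otherwise $(r-1)\im\sigma<\im\xi(\lambda)\le\pi-\im\sigma$. Thus $\exp(r\sigma(\log z))$ is a self-map of $\C_+$. It sends $uR_\mu(u)^{1-r}$ to $R_\mu(u)^r$ for $u\in V$, so it continues $R_{\mu^{\boxtimes r}}$ by \eqref{Rt}.
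\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
(2) The inequality follows from Proposition \ref{angle}. If $\theta(\mu)=0$, the bounded harmonic function $\arg R_\mu$ vanishes on the negative axis. By reflection, $\phi_\mu$ is then analytic and positive on $(-\infty,0)$. By \cite[Theorem 9(v)]{AHS} this is equivalent to free regularity, and the converse is clear.

(1) The set $\T(\mu)$ is closed by weak continuity. If it had a gap $(t_1,t_2)$ with both endpoints in $\T(\mu)$, we would contradict Proposition \ref{conv} for $\mu^{\boxtimes t_1}$ and $t=t_2/t_1$. If $\T(\mu)$ is unbounded and $t_1\in\T(\mu)$, then (2) shows that $\mu^{\boxtimes t_1}$ is free regular. If some power is free regular, so are all larger ones, and $\T(\mu)$ is unbounded.

(3) Let $\theta=\pi/T$, $P(\zeta)=\theta\tan(\zeta/8)$ and $H=\{\zeta\in\C_+:|\re\zeta|<2\pi\}$. On $H$ we have $|\tan(\zeta/8)|<1$ and $0<\im P<\theta$, and $P\to i\theta$ as $\im\zeta\to\infty$. Therefore $R(u)=4e^{P(\arcsin u)}$ is a bounded self-map of $\C_+$, holomorphic and real near $0$. By \cite{BV} it is the $R$-transform of a compactly supported measure $\mu_T\in I^\boxplus$, and $\theta(\mu_T)=\theta$.

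On $[-1/2,0)$ we have $R>3$ and $R'<2$. So $1/u+R(u)$ has negative derivative there, and decreases from a positive value to $-\infty$. Its inverse continues the Cauchy transform of $\mu_T$ to a real analytic, real-valued function on $(-\infty,0]$. Hence $\supp\mu_T\subset(0,\infty)$, and $\T(\mu_T)\subset[1,T]$ by (2).

Now fix $t\in[1,T]$. Let $Z(\zeta)=e^{-(t-1)P(\zeta)}\sin\zeta$, and on $H$ take its logarithm
\[
\Lambda(\zeta)=\log\frac i2-i\zeta+\log(1-e^{2i\zeta})-(t-1)P(\zeta).
\]
Since $(t-1)\theta<\pi$, we have $\im\Lambda<0$ on the right side of $H$ and $\im\Lambda>\pi$ on the left side. On the bottom side, $\im\Lambda\in\pi\mathbb Z$ or $\re\Lambda=-\infty$. Also $\re\Lambda\to\infty$ as $\im\zeta\to\infty$. Thus $\Lambda$ is proper over $\St_+$.

With $y=\im\zeta$, we have $\im\cot\zeta\le-\tanh y$ and
\[
|\im P'(\zeta)|\le\frac\theta4\im\tan\frac\zeta8\le\frac\theta4\tanh y.
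\]
Hence $\im\Lambda'\le-(1-\pi/4)\tanh y<0$. By (P2), the local inverse of $Z$ at $0$ continues to a map $\zeta_t:\C_+\to H$. The function
\[
z\mapsto4^t\exp\big(tP(\zeta_t(4^{t-1}z))\big)
\]
maps $\C_+$ into itself, because $t\theta\le\pi$. Substituting $u=\sin\zeta$ in \eqref{Rt} shows that it continues $R_{\mu_T^{\boxtimes t}}$. So $t\in\T(\mu_T)$.
\end{proof}

\section{Examples and future problems}

\begin{example}
\begin{enumerate}[{\rm(1)}]
\item The Marchenko--Pastur law $m$ is $\B_1(\frac12\delta_0+\frac12\delta_2)$. Theorem \ref{A}(3) and \eqref{equal} give $d(m^{\boxtimes t})=(t+1)^2/(4t)$.

\item The arcsine law on $[0,1]$ has $\Gamma(y)=y/(1+2y)$, so it equals $\B_{1/2}(\frac13\delta_0+\frac23\delta_{3/4})$. Its $t$th power has indicator $(t+1)^2/(8t)$, and is $\boxplus$-infinitely divisible exactly when $t\ge3+2\sqrt2$.

\item If $\mu([0,x])\asymp x^\alpha$ near $0$, condition {\rm(iii)} of Theorem \ref{C} holds exactly when $\alpha<1$. For the Cantor law $\gamma=1/2$, so its large powers are free regular and $d_+(\mu^{\boxtimes t})\sim t/8$. For the uniform law on $[0,1]$ no power is free regular. No power lies in $I^\boxplus$ either, since all of them have $A(0+)=\infty$.
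\end{enumerate}
\end{example}

\begin{example}
Let $\mu\in\M^+$ be nondegenerate, and suppose that $x_0=\min\supp\mu$ is isolated in the support, as it is for every finitely supported law. Then $\mu^{\boxtimes t}$ is free regular for all large $t$.

For $x_0=0$ this is Corollary \ref{B}(1). For $x_0>0$, the function $g_\mu$ is real analytic near $[-x_0,\infty)$, with $g_\mu(-x_0)=x_0$. Both $g_\mu$ and $f_\mu$ map $\C_+$ into itself, so they have positive derivative there. As $f_\mu(-x_0)=-1$, we get $a(\mu)>1$, and Theorem \ref{D} applies.
\end{example}

Theorem \ref{D} decides whether the large powers of $\mu$ are free regular, except when the strip condition fails and $a(\mu)=1$. In that case $d_+(\mu^{\boxtimes t})$ tends to $1$, but the theorem does not say whether this value is reached. By Proposition \ref{strip}, the case can occur only when $0\notin\supp\mu$. For $\mu\in I^\boxplus$ it is settled by Theorem \ref{E}.

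\begin{problem}
Find an explicit criterion for the limit to be attained when $a(\mu)=1$ and $\mu\notin I^\boxplus$.
\end{problem}

\end{document}
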